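\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cE}{\mathcal E}

\title{Every Weighted Eigenvalue Bound for the Chromatic Number\\ is Fractional up to a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every weighted adjacency matrix of a graph $G$ is cospectral with a weighted adjacency matrix of a graph whose chromatic number is at most
\[\lceil 2\chi_f(G)\rceil+3,\]
where $\chi_f$ is the fractional chromatic number. Hence no lower bound for the chromatic number which is computed from the spectrum, and is valid for arbitrary edge weights, can exceed this quantity. Guo and Spiro, among others, transferred particular eigenvalue bounds from $\chi$ to $\chi_f$. Our result transfers all such bounds at once, at the cost of a factor $2$ which is best possible. It also holds with the projective rank in place of $\chi_f$. The proof passes through a new eigenvalue bound for $\chi_f$, given by a transportation problem, which implies the known $p$-energy bounds.
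\end{abstract}

\section{Introduction}

A \emph{weighted adjacency matrix} of a graph $G$ is a Hermitian matrix $A$, indexed by $V(G)$, with $A_{uv}=0$ unless $uv\in E(G)$. We write $\lambda_1\ge\dots\ge\lambda_{n^+}$ for its positive eigenvalues and $\mu_1\ge\dots\ge\mu_{n^-}$ for the absolute values of its negative eigenvalues. These numbers give many lower bounds for the chromatic number $\chi(G)$. Hoffman \cite{Hof} proved $\chi\ge1+\lambda_1/\mu_1$. Bounds involving further eigenvalues are due to Haemers \cite{Hae} and to Wocjan and Elphick \cite{WE13}. Cvetkovi\'c \cite{Cve} and Elphick and Wocjan \cite{EW17} used the numbers $n^\pm$, and Ando and Lin \cite{AL} used the sums $\sum\lambda_i^2$ and $\sum\mu_j^2$.

Many of these bounds have turned out to hold for the smaller fractional chromatic number $\chi_f(G)$. Guo and Spiro \cite{GS} showed this for the Ando--Lin bound, and Coutinho, Spier and Zhang \cite{CSZ} then reached the vector chromatic number. Hoffman's bound in terms of sums of eigenvalues is treated in \cite{CCG,CH}. The broadest result of this kind known to us is due to Elphick, Tang and Zhang. It concerns the energies $\cE_p^+=\sum_i\lambda_i^p$ and $\cE_p^-=\sum_j\mu_j^p$, and the projective rank $\xi_f(G)\le\chi_f(G)$, which is defined below.

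\begin{theorem}[\cite{ETZ}]\label{thm:ETZ}
For every nonzero weighted adjacency matrix of $G$ and every $p\ge0$ with $p\ne1$,
\[\chi_f(G)\ge\xi_f(G)\ge 1+\max\left\{\frac{\cE_p^+}{\cE_p^-},\frac{\cE_p^-}{\cE_p^+}\right\}^{1/|p-1|}.\]
\end{theorem}

The case $p=2$ contains the theorem of Guo and Spiro, the case $p=0$ settles the inertia conjecture discussed at the end of their paper, and $p\to\infty$ gives Hoffman's bound.

Each of these results begins with a particular inequality. Since $\chi$ is not bounded by any function of $\chi_f$, they leave open whether some other eigenvalue inequality, with well chosen weights, could certify a large chromatic number when $\chi_f$ is small. We show that none can.

We use the following definitions. The \emph{Kneser graph} $K_{m;\ell}$ is the disjointness graph on the $\ell$-subsets of an $m$-set, and $\chi_f(G)$ is the infimum of $m/\ell$ over all $K_{m;\ell}$ to which $G$ has a homomorphism. An \emph{$m/\ell$-representation} of $G$ assigns to each vertex $v$ an orthogonal projector $P_v$ of rank $\ell$ on $\mathbb C^m$, so that $P_uP_v=0$ for all edges $uv$. The \emph{projective rank} $\xi_f(G)$ of Man\v cinska and Roberson \cite{MR} is the infimum of $m/\ell$ over these representations. Diagonal projectors show that $\xi_f\le\chi_f$. Finally, a Hermitian matrix is \emph{$r$-partite} if it is a weighted adjacency matrix of an $r$-colourable graph, that is, if it can be partitioned into $r\times r$ blocks (possibly empty) with zero diagonal blocks.

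\begin{theorem}\label{thm:main}
Every weighted adjacency matrix of a graph $G$ is cospectral with a real symmetric $r$-partite matrix of the same order, where
\[r=\lceil2\xi_f(G)\rceil+3\le\lceil2\chi_f(G)\rceil+3.\]
\end{theorem}

Call a function $b$ of Hermitian matrices a \emph{weighted eigenvalue bound} if $b(A)$ depends only on the spectrum of $A$, and $\chi(H)\ge b(A)$ whenever $A$ is a real weighted adjacency matrix of a graph $H$. No continuity, homogeneity or other structure is assumed. Applying $b$ to the matrix supplied by Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:all}
For every weighted eigenvalue bound $b$ and every weighted adjacency matrix $A$ of a graph $G$,
\[b(A)\le\lceil2\xi_f(G)\rceil+3,\qquad\text{and hence}\qquad\chi_f(G)\ge\xi_f(G)>\frac{b(A)}2-2.\]
\end{corollary}

We deduce Theorem~\ref{thm:main} from a stronger statement. Since $\tr A=0$, we have $\sum\lambda_i=\sum\mu_j$, so the positive eigenvalues can be transported onto the negative ones.

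\begin{defn}
Let $A\neq0$ be Hermitian with trace zero. A \emph{plan} for $A$ is a non-negative $n^+\times n^-$ matrix $(e_{ij})$ with row sums $\lambda_i$ and column sums $\mu_j$. Its \emph{loads} are
\[L_i=\sum_j\frac{e_{ij}}{\mu_j},\qquad L'_j=\sum_i\frac{e_{ij}}{\lambda_i}.\]
The plan has \emph{capacity $t$} if $L_k\le t$ and $L_1+\dots+L_k\le(t-1)k$ for all $k\le n^+$, and the same holds for the $L'_k$ with $k\le n^-$. Let $\tau(A)$ be the least $t$ for which a plan of capacity $t$ exists.
\end{defn}

Thus $\tau(A)$ is the value of a linear program whose only data are the eigenvalues.

\begin{theorem}\label{thm:gen}
Let $A$ be a nonzero weighted adjacency matrix of $G$. Then
\begin{enumerate}[(a)]
\item $\chi_f(G)\ge\xi_f(G)\ge\tau(A)$;
\item $A$ is cospectral with a real symmetric $(\lceil2\tau(A)\rceil+3)$-partite matrix.
\end{enumerate}
\end{theorem}

As an illustration, Lov\'asz \cite{Lov} proved Kneser's conjecture $\chi(K_{m;\ell})=m-2\ell+2$ by topological methods. By Corollary~\ref{cor:all}, no weighted eigenvalue bound gives more than $\lceil2m/\ell\rceil+3$ for this graph, whatever weights are chosen. For $K_{3\ell;\ell}$ every such bound is at most $9$, while the chromatic number is $\ell+2$.

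\subsection{Tightness and comparisons with other bounds}\label{sec:tight}

The factor $2$ in Theorem~\ref{thm:main} cannot be lowered, and the additive constant is within $5$ of the truth. This follows from a bound of Haemers (see \cite{Hae} and \cite[Section 3.6]{BH}), and we include the short argument for the case that we need.

For $m\ge5$, the graph $K_{m;2}$ has eigenvalues $\binom{m-2}2$, $1$ and $-(m-3)$. The first is simple and the last has multiplicity $m-1$. Let $M$ be an $r$-partite matrix with this spectrum, where $r\le m-1$, and let $u$ be an eigenvector for its largest eigenvalue. Let $U$ be the diagonal matrix with entry $e^{2\pi\mathrm{i}c/r}$ on the $c$th colour class, so that $\sum_{c=0}^{r-1}U^{-c}MU^c=0$. The least eigenspace has dimension greater than $r-1$, so it contains a unit vector $z$ with $U^cz\perp u$ for $c=1,\dots,r-1$. Then
\[0=\sum_{c=0}^{r-1}(U^cz)^*M(U^cz)\le-(m-3)+(r-1).\]
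Hence every $r$-partite matrix cospectral with $K_{m;2}$ has $r\ge m-2\ge2\chi_f(K_{m;2})-2$. So weighted eigenvalue bounds do prove Kneser's conjecture for $\ell=2$, whereas for each fixed $\ell\ge3$ they fail to do so once $m$ is large.

We next compare Theorem~\ref{thm:gen}(a) with Theorem~\ref{thm:ETZ}. For real $u>0$ put $\lambda(u)=\lambda_{\lceil u\rceil}$ and $\mu(u)=\mu_{\lceil u\rceil}$, extending both sequences by zeros. Take a plan of capacity $t$ and an integer $k\le n^+$. The numbers $\theta_j=\sum_{i\le k}e_{ij}/\mu_j$ lie in $[0,1]$, have sum at most $(t-1)k$, and satisfy $\sum_j\theta_j\mu_j=\lambda_1+\dots+\lambda_k$. Therefore
\begin{equation}\label{eq:maj}
\int_0^k\lambda(u)\,du\le\int_0^{(t-1)k}\mu(u)\,du.
\end{equation}
The right side is concave and non-decreasing in $k$, so \eqref{eq:maj} holds for all real $k\ge0$, with equality for large $k$. By the Hardy--Littlewood--P\'olya majorization inequality, every continuous convex $\phi$ with $\phi(0)=0$ satisfies
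\[\sum_i\phi(\lambda_i)\le\frac1{t-1}\sum_j\phi\big((t-1)\mu_j\big).\]
The same holds with $\lambda$ and $\mu$ exchanged. Taking $\phi(x)=x^p$ for $p>1$ and $\phi(x)=-x^p$ for $0<p<1$, and letting $p\to0$, we see that $\tau(A)$ is at least every bound in Theorem~\ref{thm:ETZ}. We note that the proof in \cite{ETZ} also uses majorization.

The improvement can be arbitrarily large. For $N\ge m\ge3$, let $A$ be the adjacency matrix of the disjoint union of $K_m$, the complete bipartite graph $K_{N,N}$, and $N$ edges. Then \eqref{eq:maj} with $k=2$ gives $\tau(A)\ge m/2+1$. On the other hand $|\ln(\cE_p^+/\cE_p^-)|\le|p-1|\,m\ln m/N$ for all $p\geq0$, so the bounds of Theorem~\ref{thm:ETZ} tend to $2$, uniformly in $p$, as $N\to\infty$.

\subsection{Organization and notation}

Section~\ref{sec:main} derives Theorems~\ref{thm:main} and \ref{thm:gen} from a lemma describing the spectra that cannot be realized with $r$ colours. That lemma is proved in Section~\ref{sec:lemma}, and Section~\ref{sec:open} lists some open problems.

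\textbf{Notation.} We write $[n]=\{1,\dots,n\}$ and $y_+=\max\{y,0\}$, and $\overline J=[n]\setminus J$ for $J\subseteq[n]$. For real matrices, $\langle X,Y\rangle=\tr(X^TY)$, $\|X\|^2=\langle X,X\rangle$ and $[X,Y]=XY-YX$.

\section{Transport plans: proof of main results}\label{sec:main}

We first outline the argument. List all the eigenvalues as $x_1\ge\dots\ge x_n$. If no $r$-partite matrix has this spectrum, we will find a set of indices $J$ with $\sum_{i\in J}x_i>0$ which is sparse in the following sense: it can include large positive eigenvalues only by also including many large negative ones. We then show that a plan of capacity $t$ rules out such a set once $r$ is about $2t$.

\begin{defn}
For $J\subseteq[n]$, put
\[h_J(i)=|\{j\in\overline J:j<i\}|\quad(i\in J),\qquad h_J(j)=|\{i\in J:i>j\}|\quad(j\in\overline J).\]
The set $J$ is \emph{$D$-sparse} if
\begin{equation}\label{eq:sparse}
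D\,|R|\,|C|\le\sum_{l\in R\cup C}h_J(l)
\end{equation}
whenever $R\subseteq J$, $C\subseteq\overline J$, and every element of $R$ is smaller than every element of $C$.
\end{defn}

\begin{lemma}\label{lem:main}
Let $r\ge4$ be an integer and let $x_1\ge\dots\ge x_n$ have sum zero. If no real symmetric $r$-partite matrix has these eigenvalues, then there is an $(r-3)$-sparse set $J\subseteq[n]$ with $\sum_{i\in J}x_i>0$.
\end{lemma}

The proof is given in Section~\ref{sec:lemma}. We now construct plans, using the block diagonal projector of Wocjan and Elphick \cite{WE19}.

\begin{lemma}\label{lem:plan}
If $G$ has an $m/\ell$-representation, then every nonzero weighted adjacency matrix $A$ of $G$ has a plan of capacity $t=m/\ell$.
\end{lemma}

\begin{proof}
Let $\Pi=\bigoplus_vP_v$, acting on $\mathbb C^{V(G)}\otimes\mathbb C^m$. The $(u,v)$ block of $\Pi(A\otimes I)\Pi$ is $A_{uv}P_uP_v=0$. Choose orthonormal eigenvectors $u_i$ and $w_j$ of $A$ for the eigenvalues $\lambda_i$ and $-\mu_j$, and put
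\[E_i=u_iu_i^*\otimes I,\qquad F_j=w_jw_j^*\otimes I,\qquad X=\sum_i\lambda_iE_i,\qquad Y=\sum_j\mu_jF_j.\]
Then $A\otimes I=X-Y$, so $\Pi X\Pi=\Pi Y\Pi$. Each $E_i$ and $F_j$ is a projector of rank $m$. Since every $P_v$ has trace $\ell$, we have $\tr(\Pi E_i)=\tr(\Pi F_j)=\ell$.

Take an orthonormal basis $(\xi_s)$ of the range of $\Pi$ consisting of eigenvectors of $\Pi X\Pi$, with eigenvalues $c_s$. Put $a_{is}=\|E_i\xi_s\|^2$ and $b_{js}=\|F_j\xi_s\|^2$. Then
\[\sum_i\lambda_ia_{is}=\sum_j\mu_jb_{js}=c_s,\qquad\sum_sa_{is}=\sum_sb_{js}=\ell.\]
If $c_s=0$, then all the $a_{is}$ and $b_{js}$ vanish, so we may discard these values of $s$. Define
\[e_{ij}=\frac1\ell\sum_s\frac{\lambda_ia_{is}\,\mu_jb_{js}}{c_s}.\]
The identities above show that this is a plan.

By the choice of basis, the vectors $X^{1/2}\xi_s/\sqrt{c_s}$ are orthonormal. Hence
\[\sum_s\frac{\lambda_ia_{is}}{c_s}=\sum_s\big\|E_iX^{1/2}\xi_s/\sqrt{c_s}\big\|^2\le\tr E_i=m.\]
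Let $\alpha_s=\sum_ia_{is}$. Since $\sum_jb_{js}\le1-\alpha_s$, we obtain
\begin{equation}\label{eq:load}
L_i\le\frac1\ell\sum_s\frac{\lambda_ia_{is}}{c_s}(1-\alpha_s)\le t-\frac1\ell\sum_s\frac{\alpha_s\lambda_ia_{is}}{c_s}.
\end{equation}
In particular $L_i\le t$. Because the $\lambda_i$ are non-increasing, we also have
\[\alpha_s\sum_{i\le k}\lambda_ia_{is}-c_s\sum_{i\le k}a_{is}=\sum_{i\le k<i'}a_{is}a_{i's}(\lambda_i-\lambda_{i'})\ge0.\]
Summing \eqref{eq:load} over $i\le k$ therefore gives $L_1+\dots+L_k\le tk-\frac1\ell\sum_{i\le k}\sum_sa_{is}=(t-1)k$. The same argument with $Y$ in place of $X$ bounds the $L'_j$.
\end{proof}

To play a plan against a sparse set, we need a smoothed version $(p_i)$ of the indicator function of the set, together with priorities $(y_i)$ which tell us where to apply \eqref{eq:sparse}.

\begin{lemma}\label{lem:smooth}
Let $\lambda_1\ge\dots\ge\lambda_N>0$ and $S\subseteq[N]$. There are non-negative numbers $p_i,y_i$ for $i\in[N]$ such that
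\begin{enumerate}[(a)]
\item $\sum_ip_i\lambda_i=\sum_{i\in S}\lambda_i$;
\item $\sum_ip_i\,g(y_i)\le\sum_{i\in S}g(y_i)$ for every non-negative function $g$;
\item $p_i\lambda_i\le\sum_{l\in S:\,y_l\le y_i}y_l$ for every $i$; and
\item $\sum_{i\in S}y_i\,|[i]\setminus S|\le\sum_i\lambda_ip_i(1-p_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Indices larger than every element of $S$ can be given $p_i=y_i=0$, so we may assume $N\in S$. Consider the least concave majorant of the function $a\mapsto\sum_{i\in S\cap[a]}\lambda_i$ on $\{0,\dots,N\}$. Its linear pieces divide $[N]$ into consecutive intervals $B_1,\dots,B_w$, with slopes $f_1>\dots>f_w>0$. On each $B_\nu$, the partial sums of the numbers $f_\nu-\mathbf 1_S(i)\lambda_i$ are non-negative and their total is zero. In particular $s_\nu:=|S\cap B_\nu|$ is positive.

Put $p_i=f_\nu/\lambda_i$ for $i\in B_\nu$. This gives (a). As $1/\lambda_i$ is non-decreasing, summation by parts gives $\sum_{i\in B_\nu}(f_\nu-\mathbf 1_S(i)\lambda_i)/\lambda_i\le0$, that is,
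\begin{equation}\label{eq:mass}
\sum_{i\in B_\nu}p_i\le s_\nu.
\end{equation}

Let $\sigma_\nu=s_1+\dots+s_\nu$ and $f_{w+1}=0$. Let $\varphi$ be the greatest convex function on $[0,\sigma_w]$ with $\varphi(\sigma_\nu)\le f_{\nu+1}$ for $0\le\nu\le w$. It is decreasing and piecewise linear, its breakpoints are among the $\sigma_\nu$, and $\varphi(\sigma_\nu)=f_{\nu+1}$ at the breakpoints and at both ends. For $i\in B_\nu$, let $-y_i$ be the slope of $\varphi$ on $[\sigma_{\nu-1},\sigma_\nu]$. The $y_i$ are non-increasing and constant on each $B_\nu$, so (b) follows from \eqref{eq:mass}. Moreover,
\begin{equation}\label{eq:tail}
\sum_{l\in S\cap(B_\nu\cup\dots\cup B_w)}y_l=\varphi(\sigma_{\nu-1})\le f_\nu,
\end{equation}
with equality if $B_\nu$ is the first interval carrying its value of $y$.

Given $i\in B_\nu$, let $B_{\nu'}$ be the first interval on which $y$ takes the value $y_i$. The right side of (c) equals $f_{\nu'}$, and $f_{\nu'}\ge f_\nu=p_i\lambda_i$. This proves (c). Finally, \eqref{eq:tail} and \eqref{eq:mass} give
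\[\sum_{i\in S}y_i\,|[i]\setminus S|=\sum_{l\notin S}\ \sum_{i\in S:\,i>l}y_i\le\sum_\nu f_\nu(|B_\nu|-s_\nu)\le\sum_\nu f_\nu\sum_{i\in B_\nu}(1-p_i),\]
and the last expression is the right side of (d).
\end{proof}

The factor $2$ in our results comes from the next lemma.

\begin{lemma}\label{lem:nonpos}
Let $A$ have eigenvalues $x_1\ge\dots\ge x_n$ and a plan of capacity $t$. If $D\ge2t$, then every $D$-sparse set $J$ satisfies $\sum_{i\in J}x_i\le0$.
\end{lemma}

\begin{proof}
Let $S=J\cap[n^+]$ and $T=\{j\in[n^-]:n+1-j\notin J\}$. Apply Lemma~\ref{lem:smooth} to $(\lambda,S)$ to get $p_i,y_i$, and to $(\mu,T)$ to get $q_j,z_j$. If $(e_{ij})$ is the plan, then Lemma~\ref{lem:smooth}(a) gives
\[\sum_{i\in J}x_i=\sum_{i\in S}\lambda_i+\sum_{j\in T}\mu_j-\sum_j\mu_j=\sum_{i,j}e_{ij}(p_i+q_j-1).\]
The inequality $(p+q-1)^2\ge0$ can be rewritten as $p+q-1\le2pq-p(1-p)-q(1-q)$. It therefore suffices to prove
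\begin{equation}\label{eq:goal}
2\sum_{i,j}e_{ij}p_iq_j\le\sum_i\lambda_ip_i(1-p_i)+\sum_j\mu_jq_j(1-q_j).
\end{equation}
We compare both sides with
\[Q=\sum_{i\in S}\sum_{j\in T}\min\{y_i,z_j\}.\]

Put $g(y)=\sum_{l\in T:\,z_l\le y}z_l$ and $g'(z)=\sum_{l\in S:\,y_l<z}y_l$. If $z_j\le y_i$, then $q_j\mu_j\le g(y_i)$ by Lemma~\ref{lem:smooth}(c). Using $L_i\le t$ and Lemma~\ref{lem:smooth}(b), we get
\[\sum_{i,j:\,z_j\le y_i}e_{ij}p_iq_j\le\sum_ip_i\,g(y_i)\sum_j\frac{e_{ij}}{\mu_j}\le t\sum_{i\in S}g(y_i).\]
If $y_i<z_j$, then $p_i\lambda_i\le g'(z_j)$, and in the same way these pairs contribute at most $t\sum_{j\in T}g'(z_j)$. Adding the two estimates gives
\[\sum_{i,j}e_{ij}p_iq_j\le tQ.\]

Next, note that $h_J(i)=|[i]\setminus S|$ for $i\in S$, and $h_J(n+1-j)=|[j]\setminus T|$ for $j\in T$. For $u>0$, apply \eqref{eq:sparse} to
\[R=\{i\in S:y_i>u\},\qquad C=\{n+1-j:j\in T,\ z_j>u\}.\]
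Integrating over $u$ and using Lemma~\ref{lem:smooth}(d) yields
\[DQ\le\sum_{i\in S}y_i\,|[i]\setminus S|+\sum_{j\in T}z_j\,|[j]\setminus T|\le\sum_i\lambda_ip_i(1-p_i)+\sum_j\mu_jq_j(1-q_j).\]
Since $2t\le D$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Part (a) follows from Lemma~\ref{lem:plan} by taking the infimum over representations. For (b), let $D=\lceil2\tau(A)\rceil$ and $r=D+3$. If $A$ were not cospectral with a real symmetric $r$-partite matrix, Lemma~\ref{lem:main} would give a $D$-sparse set with positive sum. This contradicts Lemma~\ref{lem:nonpos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The zero matrix is $1$-partite. For any other matrix, combine the two parts of Theorem~\ref{thm:gen}, noting that an $r$-partite matrix is also $r'$-partite for every $r'\ge r$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

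An \emph{inversion} of a set $I\subseteq[n]$ is a pair $(i,j)\in I\times\overline I$ with $i<j$. Throughout this section we write $k=|I|$ and $k'=n-k$. We begin by rotating a matrix so that it is as close to $r$-partite as possible, and we read off a set with few inversions from the optimality conditions.

This step is modelled on Kirwan's study of the squared norm of a moment map \cite{Kir}, and on the Schubert calculus in Klyachko's solution of Horn's problem \cite{Kly}, where numbers of inversions occur as codimensions of Schubert varieties. We give a direct proof which uses neither theory.

\begin{lemma}\label{lem:inv}
Under the hypotheses of Lemma~\ref{lem:main}, there is a set $I\subseteq[n]$ with $\sum_{i\in I}x_i>0$ and the following property. For all $R\subseteq I$ and $C\subseteq\overline I$, the number of inversions $(i,j)$ with $i\in R$ or $j\in C$ is at most
\begin{equation}\label{eq:count}
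\frac1r\Big(kk'-(k-r|R|)_+\,(k'-r|C|)_+\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be a real symmetric matrix with eigenvalues $x_1,\dots,x_n$. Consider all families $(P_c)_{c\in\mathbb Z_r}$ of real orthogonal projectors with sum the identity, where $P_c=0$ is allowed. For such a family, the map $\Phi(M)=\sum_cP_cMP_c$ is an orthogonal projection on the space of matrices, and it preserves traces. The families form a compact set, so we may choose one which minimizes $\|\Phi(A)\|$. Put $B=\Phi(A)$. If $B=0$, then $A$ is $r$-partite in an orthonormal basis adapted to the $P_c$. So $B\ne0$, and as $\tr B=0$, it has a positive eigenvalue.

For skew-symmetric $\Omega$, conjugating $A$ by $e^{\varepsilon\Omega}$ has the same effect on the objective as conjugating the $P_c$ by $e^{-\varepsilon\Omega}$. Hence the function
\begin{equation}\label{eq:taylor}
\|\Phi(e^{\varepsilon\Omega}Ae^{-\varepsilon\Omega})\|^2=\|B\|^2+2\varepsilon\langle B,[\Omega,A]\rangle+\varepsilon^2\Big(\|\Phi([\Omega,A])\|^2-\langle[\Omega,B],[\Omega,A]\rangle\Big)+O(\varepsilon^3)
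\end{equation}
has a minimum at $\varepsilon=0$. The linear term gives $\tr(\Omega[A,B])=0$ for every skew-symmetric $\Omega$. Since $[A,B]$ is skew-symmetric, $A$ and $B$ commute.

Choose an orthonormal basis with $Av_i=x_iv_i$ and $Bv_i=\beta_iv_i$. Among indices with the same value of $x_i$, list those with $\beta_i\le0$ first. Put $I=\{i:\beta_i>0\}$. Every inversion $(i,j)$ of $I$ then has $x_i>x_j$ and $\beta_i>\beta_j$.

Let $W$ be the span of the $v_i$ with $i\in I$, and let $\Pi$ and $\Pi'$ be the projectors onto $W$ and $W^\perp$. As $\Pi$ is a spectral projector of $B$, it commutes with $A$ and with every $P_c$. In particular $\Phi(\Pi)=\Pi$, and
\[\sum_{i\in I}x_i=\langle A,\Pi\rangle=\langle B,\Pi\rangle>0.\]
We may also shift the colours on $W^\perp$. For $s\in\mathbb Z_r$, the projectors $P_c\Pi+P_{c+s}\Pi'$ form another family. Its map $\Phi_s$ satisfies $\Phi_s(A)=B$, because $A$ commutes with $\Pi$. So this family is also a minimizer, and \eqref{eq:taylor} applies to $\Phi_s$.

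\begin{claim}\label{cl:inj}
For each $s$, the linear map $Z\mapsto(P_cZP_{c+s})_{c\in\mathbb Z_r}$ is injective on the span of the matrices $v_iv_j^T$ with $(i,j)$ an inversion.
\end{claim}

\begin{proof}
Suppose that $Z=\sum z_{ij}v_iv_j^T\ne0$ is in the kernel. Since $Z=\Pi Z\Pi'$, we have $\Phi_s(Z)=\sum_cP_cZP_{c+s}=0$. Put
\[\Omega=\sum\frac{z_{ij}}{x_j-x_i}\,(v_iv_j^T-v_jv_i^T).\]
Then $[\Omega,A]=Z+Z^T$, so $\Phi_s([\Omega,A])=0$. The coefficient of $\varepsilon^2$ in \eqref{eq:taylor} for $\Phi_s$ is therefore
\[-\langle[\Omega,B],[\Omega,A]\rangle=-2\sum z_{ij}^2\,\frac{\beta_i-\beta_j}{x_i-x_j}<0,\]
which contradicts minimality.
\end{proof}

Now fix $R$ and $C$, and let $\mathcal Z$ be the span of the $v_iv_j^T$ over the inversions with $i\in R$ or $j\in C$. We must bound $\dim\mathcal Z$. Let $k_c=\dim P_cW$ and $k'_c=\dim P_cW^\perp$, so that $\sum_ck_c=k$ and $\sum_ck'_c=k'$. For $Z\in\mathcal Z$, the matrix $P_cZP_{c+s}$ is determined by the bilinear form $(y,z)\mapsto y^TZz$ on $P_cW\times P_{c+s}W^\perp$. This form vanishes when $y\perp v_i$ for all $i\in R$ and $z\perp v_j$ for all $j\in C$. These two conditions define subspaces of dimensions at least $(k_c-|R|)_+$ and $(k'_{c+s}-|C|)_+$. By Claim~\ref{cl:inj},
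\[\dim\mathcal Z\le\sum_c\Big(k_ck'_{c+s}-(k_c-|R|)_+\,(k'_{c+s}-|C|)_+\Big).\]
Averaging over $s$ gives
\[\dim\mathcal Z\le\frac1r\Big(kk'-\sum_c(k_c-|R|)_+\sum_c(k'_c-|C|)_+\Big).\]
This is at most \eqref{eq:count}, since $\sum_c(k_c-|R|)_+\ge(k-r|R|)_+$ and $\sum_c(k'_c-|C|)_+\ge(k'-r|C|)_+$.
\end{proof}

The bound \eqref{eq:count} implies the inequality defining sparsity as long as $R$ and $C$ are not too large.

\begin{lemma}\label{lem:local}
Let $I$ be as in Lemma~\ref{lem:inv}, and let $1\le d\le r$. Then
\begin{enumerate}[(a)]
\item $I$ has at most $kk'/r$ inversions;
\item if $R\subseteq I$ and $C\subseteq\overline I$ satisfy $d|R|\le k$ and $d|C|\le k'$, then $(d-1)|R||C|\le\sum_{l\in R\cup C}h_I(l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $R=I$. For (b), the function $\rho\mapsto(k-\rho|R|)_+(k'-\rho|C|)_+$ is convex on $[0,\infty)$, being a product of non-negative, non-increasing convex functions. Its value at $0$ is $kk'$. Hence \eqref{eq:count} does not decrease when $r$ is replaced by $d$, and it then equals $k'|R|+k|C|-d|R||C|$.

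On the other hand, each $i\in I$ lies in $k'-h_I(i)$ inversions, and each $j\in\overline I$ lies in $k-h_I(j)$. So the number of inversions with $i\in R$ or $j\in C$ is at least
\[k'|R|+k|C|-\sum_{l\in R\cup C}h_I(l)-|R||C|.\]
Comparing the two bounds gives (b).
\end{proof}

It remains to remove the restriction on $|R|$ and $|C|$. We do this by changing $I$ so that it is constant on a middle interval.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $I$ be given by Lemma~\ref{lem:inv}, and put $d=r-2$ and $D=r-3$. Write $I=\{i_1<\dots<i_k\}$ and $\overline I=\{j_1>\dots>j_{k'}\}$. The arguments below are symmetric under reversing $[n]$ while exchanging $I$ with $\overline I$.

For integers $a,b\ge0$, let $N(a,b)$ be the number of inversions $(i_p,j_q)$ with $p>a$ and $q>b$. Call $(a,b)$ \emph{admissible} if
\[da\le k,\qquad db\le k',\qquad rN(a,b)\le(k-da)(k'-db).\]
The pair $(0,0)$ is admissible by Lemma~\ref{lem:local}(a). Fix an admissible pair with $a+b$ maximal, and put $\kappa=k-da$ and $\kappa'=k'-db$.

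\begin{claim}\label{cl:chord}
If $p,q\ge1$ and $(i_{a+p},j_{b+q})$ is an inversion, then $\kappa,\kappa'>0$ and $p/\kappa+q/\kappa'\le1$.
\end{claim}

\begin{proof}
All the pairs $(i_{a+p'},j_{b+q'})$ with $1\le p'\le p$ and $1\le q'\le q$ are inversions. So $pq\le N(a,b)\le\kappa\kappa'/r$, and in particular $\kappa,\kappa'>0$.

Suppose that $p/\kappa+q/\kappa'>1$. By symmetry we may assume $q/\kappa'>1/2$. Then $p/\kappa<2/r$, and hence $q/\kappa'>1-2/r=d/r$. At least $q$ of the inversions counted by $N(a,b)$ contain $i_{a+1}$, so
\[0\le rN(a+1,b)\le\kappa\kappa'-rq<(\kappa-d)\kappa'.\]
Thus $(a+1,b)$ is admissible, a contradiction.
\end{proof}

Divide $[n]$ into three intervals: the \emph{head}, consisting of the first $a+Db$ indices; the \emph{tail}, consisting of the last $b+Da$ indices; and the \emph{middle}, consisting of the remaining $\kappa+\kappa'$ indices. Recall that $i_p=p+h_I(i_p)$ and $j_q=n+1-q-h_I(j_q)$. For $p\le a$ and $q\le b$, define
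\[i'_p=p+\min\{h_I(i_p),Db\},\qquad j'_q=n+1-q-\min\{h_I(j_q),Da\}.\]
Then $i'_1<\dots<i'_a$ lie in the head and $j'_1>\dots>j'_b$ lie in the tail. Also $i'_p\le i_p$ and $j'_q\ge j_q$. Let $J_0$ consist of $i'_1,\dots,i'_a$ together with all of the tail except $j'_1,\dots,j'_b$. Let $J_1$ be the union of $J_0$ and the middle.

\begin{claim}\label{cl:sum}
At least one of the sums $\sum_{i\in J_0}x_i$ and $\sum_{i\in J_1}x_i$ is positive.
\end{claim}

\begin{proof}
Let $\theta=\kappa/(\kappa+\kappa')$, taking $\theta=0$ if the middle is empty, and put $w=(1-\theta)\mathbf 1_{J_0}+\theta\mathbf 1_{J_1}$. The entries of $w$ sum to $a+Da+\kappa=k$. We show that
\begin{equation}\label{eq:prefix}
w_1+\dots+w_m\ge|I\cap[m]|\qquad\text{for all }m.
\end{equation}
Summation by parts then gives $\sum_iw_ix_i\ge\sum_{i\in I}x_i>0$, which implies the claim.

First we check that $i_{a+1}$, if it exists, is not in the head. Put $q=k'-h_I(i_{a+1})-b$. Either $q\le0$, or $(i_{a+1},j_{b+q})$ is an inversion and Claim~\ref{cl:chord} applies. In both cases $q\le\kappa'$. Hence $h_I(i_{a+1})\ge Db$ and $i_{a+1}>a+Db$. Since $i'_p\le i_p$ for $p\le a$, this proves \eqref{eq:prefix} for $m\le a+Db$. By symmetry, \eqref{eq:prefix} also holds when $[n]\setminus[m]$ is contained in the tail.

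In the remaining case $m=a+Db+s$ with $0<s<\kappa+\kappa'$, and the left side of \eqref{eq:prefix} is $a+\theta s$. Write $|I\cap[m]|=a+p$ and $|\overline I\setminus[m]|=b+q$. Counting the elements of $[m]$ gives $s=p-q+\kappa'$, and we need $p\le\theta s$. This is clear if $p\le0$. If $q\le0$, then $p\le s-\kappa'\le\theta s$. Otherwise $(i_{a+p},j_{b+q})$ is an inversion, so Claim~\ref{cl:chord} gives $p\kappa'+q\kappa\le\kappa\kappa'$. This rearranges to $p(\kappa+\kappa')\le\kappa s$.
\end{proof}

\begin{claim}\label{cl:sparse}
Both $J_0$ and $J_1$ are $D$-sparse.
\end{claim}

\begin{proof}
Let $J$ be either set. By construction,
\[h_J(i'_p)=\min\{h_I(i_p),Db\},\qquad h_J(j'_q)=\min\{h_I(j_q),Da\}.\]
Every other element of $J$ has $h_J\ge Db$, and every other element of $\overline J$ has $h_J\ge Da$.

Suppose that $R$ and $C$ violate the definition of sparsity, with $|R|+|C|$ minimal. Deleting any one element restores \eqref{eq:sparse}. Hence $h_J(i)<D|C|$ for all $i\in R$, and $h_J(j)<D|R|$ for all $j\in C$.

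The middle lies entirely in $J$ or entirely in $\overline J$, and $R$ precedes $C$. So $R$ is contained in the head or $C$ is contained in the tail, and by symmetry we may assume the former. Then $|R|\le a$, so $h_J<Da$ on $C$. Thus $C$ consists of elements $j'_q$ with $h_J(j'_q)=h_I(j_q)$. In particular $|C|\le b$, so $h_J<Db$ on $R$. Thus $R$ consists of elements $i'_p$ with $h_J(i'_p)=h_I(i_p)$. Since $d|R|\le da\le k$ and $d|C|\le db\le k'$, the corresponding sets of elements $i_p$ and $j_q$ contradict Lemma~\ref{lem:local}(b).
\end{proof}

Claims~\ref{cl:sum} and \ref{cl:sparse} together prove the lemma.
\end{proof}

\section{Further directions and open problems}\label{sec:open}

For real $t\ge2$, let $r(t)$ be the least integer $r$ such that every weighted adjacency matrix of every graph with $\chi_f\le t$ is cospectral with an $r$-partite matrix. Theorem~\ref{thm:main} and Subsection~\ref{sec:tight} show that
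\[\lfloor2t\rfloor-2\le r(t)\le\lceil2t\rceil+3.\]
We have not determined the additive constant.

\begin{question}
Is $r(t)=2t-2$ whenever $2t$ is a sufficiently large integer?
\end{question}

One can also ask for the best weighted eigenvalue bound for $\chi_f$ itself. Theorem~\ref{thm:gen} places it between $\tau$ and $\lceil2\tau\rceil+3$. The example $K_{m;2}$ does not show that a factor $2$ is needed here.

\begin{question}
Is every weighted adjacency matrix $A$ cospectral with a weighted adjacency matrix of a graph whose fractional chromatic number is at most $(1+o(1))\tau(A)$, as $\tau(A)\to\infty$?
\end{question}

Finally, the matrix produced by Theorem~\ref{thm:main} may have negative entries. Corollary~\ref{cor:all} therefore does not cover bounds which hold only for non-negative or $0$--$1$ matrices. Nor does it cover bounds which use Laplacian eigenvalues as well, such as Nikiforov's \cite{Nik}. It would be interesting to know whether any bound of the first kind, valid for all non-negative weights, can be unbounded on graphs with bounded fractional chromatic number.

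\begin{thebibliography}{99}

\bibitem{AL} T. Ando and M. Lin, Proof of a conjectured lower bound on the chromatic number of a graph, \emph{Linear Algebra Appl.} 485 (2015), 480--484.

\bibitem{BH} A. E. Brouwer and W. H. Haemers, \emph{Spectra of Graphs}, Springer, 2012.

\bibitem{CCG} M. K. de Carli Silva, G. Coutinho and R. Grandsire, An eigenvalue bound for the fractional chromatic number, arXiv:2106.11121.

\bibitem{CH} G. Coutinho and L. Higino, A lifted entropy splitting lemma and applications, arXiv:2610.40145.

\bibitem{CSZ} G. Coutinho, T. J. Spier and S. Zhang, Conic programming to understand sums of squares of eigenvalues of graphs, arXiv:2411.08184.

\bibitem{Cve} D. M. Cvetkovi\'c, Chromatic number and the spectrum of a graph, \emph{Publ. Inst. Math. (Beograd)} 14 (1972), 25--38.

\bibitem{ETZ} C. Elphick, Q. Tang and S. Zhang, A spectral lower bound on chromatic numbers using $p$-energy, arXiv:2504.01295.

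\bibitem{EW17} C. Elphick and P. Wocjan, An inertial lower bound for the chromatic number of a graph, arXiv:1605.01978.

\bibitem{GS} K. Guo and S. Spiro, New eigenvalue bound for the fractional chromatic number, arXiv:2211.04499.

\bibitem{Hae} W. H. Haemers, Interlacing eigenvalues and graphs, \emph{Linear Algebra Appl.} 226--228 (1995), 593--616.

\bibitem{Hof} A. J. Hoffman, On eigenvalues and colorings of graphs, in \emph{Graph Theory and its Applications}, Academic Press, 1970, 79--91.

\bibitem{Kir} F. C. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.

\bibitem{Kly} A. A. Klyachko, Stable bundles, representation theory and Hermitian operators, \emph{Selecta Math. (N.S.)} 4 (1998), 419--445.

\bibitem{Lov} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

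\bibitem{MR} L. Man\v cinska and D. E. Roberson, Quantum homomorphisms, \emph{J. Combin. Theory Ser. B} 118 (2016), 228--267.

\bibitem{Nik} V. Nikiforov, Chromatic number and spectral radius, \emph{Linear Algebra Appl.} 426 (2007), 810--814.

\bibitem{WE13} P. Wocjan and C. Elphick, New spectral bounds on the chromatic number encompassing all eigenvalues of the adjacency matrix, \emph{Electron. J. Combin.} 20(3) (2013), P39.

\bibitem{WE19} P. Wocjan and C. Elphick, Spectral lower bounds for the orthogonal and projective ranks of a graph, arXiv:1806.02734.

\end{thebibliography}

\end{document}
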